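\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\bg}{\bar\gamma}
\newcommand{\sS}{\mathsf S}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{The contact process on a bipartite spatial network: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernley, Hirsch and Valesin found, up to logarithmic factors, the survival probability of the contact process with two small infection rates on the random connection hypergraph. We give a short, self-contained proof of their theorem. The upper bound involves no enumeration of paths: a one-step inequality, averaged by mass transport, yields a closed system of linear inequalities. The lower bound obtains all the survival strategies from one sequence of boxes and one Lyapunov function. We also correct two cases in the table of exponents.
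\end{abstract}

\maketitle

\section{Introduction}

The contact process describes an infection that passes along the edges of a network, and from which vertices recover without gaining immunity. If the degrees have a power-law tail, the infection can persist however small its rate is. The question is then how fast its survival probability vanishes with the rate.

Fernley, Hirsch and Valesin \cite{FHV} answered this question for the random connection hypergraph of \cite{BHJO}, a bipartite spatial graph whose two sides have different degree exponents. The two sides transmit at rates $\lambda$ and $\lambda^a$, and the survival probability is $\lambda^{A_\star}$ up to powers of $\log\frac1\lambda$, for an explicit exponent $A_\star$. We reprove this result for the full range of parameters.

The main simplification is in the upper bound. In \cite{FHV}, infection paths are grouped according to their pattern of repeated vertices, the patterns are counted and encoded by trees, and the weight of a tree is controlled through three reduction operations. We look only at the first step of the infection. On a fixed graph, the probability $q(x)$ of survival from a vertex $x$ with infection rate $\lambda_i$ satisfies
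\[
q(x)\le \lambda_i\sum_{y\sim x}q(y).
\]
We multiply this by a function of the mark of $x$, take expectations, and move the root from $x$ to $y$. Two choices of the function give linear inequalities between the mean of $q$ and its size-biased mean, and solving them proves the bound. Repeated visits and cycles never have to be considered.

For the lower bound, \cite{FHV} estimate the lifetime of a star in three stages, build an infinite chain of stars, and treat four strategies separately. We need just one star, whose lifetime is bounded by a single generator computation. The star pushes the infection up the same sequence of boxes that is used for direct spreading. A one-step estimate then accounts for all remaining strategies.

Section~\ref{s_model} reviews earlier work, defines the model and states the theorem. Sections~\ref{s_lower} and~\ref{s_upper} prove the lower and the upper bound. The Appendix contains the algebra behind the phase diagram. Apart from elementary properties of Poisson processes and Markov chains, the only result we quote is the Mecke formula.

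\section{Background, model definition and main results}\label{s_model}

\subsection{Classical contact process}
The process goes back to Harris \cite{Har}. Chatterjee and Durrett \cite{CD} showed that its critical rate on power-law random graphs is zero, and Mountford, Valesin and Yao \cite{MVY} found the order of the survival probability on the limiting trees. Spatial models were treated by Linker, Mitsche, Schapira and Valesin \cite{LMSV} and by Gracar and Grauer \cite{GG}. Their upper bounds, like that of \cite{FHV}, sum over the vertex sequences traced by infection paths.

Our proof builds on several known ideas. The one-step inequality is the linear mean-field bound, familiar from \cite{GMT,VOK}. Test functions of the mark, truncated at a $\lambda$-dependent level, were used for upper bounds on evolving networks by Jacob, Linker and M\"orters \cite{JLM}. The change of root is the mass transport principle; see \cite{AL}. The two smallness conditions in \eqref{eq_small} below correspond to the two terms of the spectral threshold discussed in \cite{CPS}. We are not aware of an earlier combination of these tools for a static spatial graph.

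In the lower bound, the Lyapunov function on a star is a variant of Pemantle's \cite{Pem}, with the base used by Huang and Durrett \cite{HD}. Letting a long-lived star make repeated attempts along a path is standard \cite{BBCS,CD}. The thresholds, their interpretation, and the boxes for direct spreading are due to \cite{FHV}.

\subsection{Random connection hypergraph}
Fix $\gamma_1,\gamma_2\in(0,1)$ with $\gamma_1+\gamma_2>1$, and put
\[
\bg_i:=1-\gamma_i,\qquad \Delta_i:=(2\gamma_i-1)\vee0,\qquad \Delta:=\gamma_1+\gamma_2-1 .
\]
Throughout, $i\in\{1,2\}$ is a type and $j:=3-i$ is the other type.

Let $\mathcal P_1,\mathcal P_2$ be independent Poisson processes of unit intensity on $\mathbb R\times(0,1]$. A point $x=(z,u)$ of $\mathcal P_i$ is a vertex of \emph{type} $i$, with \emph{position} $z$, \emph{mark} $u_x:=u$ and \emph{weight} $w_x:=u^{-\gamma_i}$. In the graph $\mathcal G$, two vertices of different types are adjacent if the distance between their positions is at most the product of their weights.

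We write $\mathbb P_{i,u}$ for the law of this graph with an additional type-$i$ vertex $o=(0,u)$, the \emph{root}, and we set $\mathbb P_i:=\int_0^1\mathbb P_{i,u}\dd u$. Under $\mathbb P_{i,u}$,
\begin{equation}\label{eq_nbrs}
\text{the marks of the neighbours of $o$ form a Poisson process of intensity } 2u^{-\gamma_i}v^{-\gamma_j}\dd v .
\end{equation}
In particular, $\mathcal G$ is almost surely locally finite. The Mecke formula \cite[Theorem~4.1]{LP} states that, for a Poisson process $\mathcal P$ of unit intensity and measurable $h\ge0$,
\[
\E\sum_{y\in\mathcal P}h(y,\mathcal P)=\int \E\, h(y,\mathcal P\cup\{y\})\dd y .
\]

\subsection{Contact process with type-dependent infection rates}
Fix $a>0$, and let $a_1:=1$, $a_2:=a$ and $\lambda_i:=\lambda^{a_i}$, where $\lambda\in(0,1)$. Infected vertices recover at rate $1$, and an infected vertex of type $i$ infects each neighbour at rate $\lambda_i$. Given the graph, let $q(x)$ be the probability that the process started from $x$ alone never dies out. Define
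\[
\theta_i(u):=\E_{i,u}[q(o)],\qquad m_i:=\E_i[q(o)],\qquad \theta(\lambda):=m_1 .
\]

The answer is expressed through the exponents
\begin{align*}
\mu_\sS&:=\frac{1+a}{\gamma_1}, & \mu_\sB&:=\frac{1+\bg_2a}{\gamma_1\gamma_2}, & \mu_\sD&:=\frac{\gamma_2+\bg_2a}{\Delta}, & \mu_\star&:=\mu_\sS\wedge\mu_\sB\wedge\mu_\sD,\\
\nu_\sS&:=\frac{1+a}{\gamma_2}, & \nu_\sB&:=\frac{\bg_1+a}{\gamma_1\gamma_2}, & \nu_\sD&:=\frac{\bg_1+\gamma_1a}{\Delta}, & \nu_\star&:=\nu_\sS\wedge\nu_\sB\wedge\nu_\sD .
\end{align*}
To treat both types at once, we also write
\[
(\sigma_1,\beta_1,\delta_1,\tau_1):=(\mu_\sS,\mu_\sB,\mu_\sD,\mu_\star),\qquad
(\sigma_2,\beta_2,\delta_2,\tau_2):=(\nu_\sS,\nu_\sB,\nu_\sD,\nu_\star).
\]
Substitution shows that
\begin{equation}\label{eq_ids}
\gamma_i\sigma_i=1+a,\qquad \gamma_i\beta_i=a_i+\bg_j\sigma_j,\qquad \gamma_i\delta_i=a_i+\bg_j\delta_j .
\end{equation}

These identities explain the terminology of \cite{FHV}. By \eqref{eq_nbrs}, a type-$i$ vertex of mark $u$ infects about $\lambda_iu^{-\gamma_i}v^{\bg_j}$ neighbours of mark below $v$ before it recovers. At mark $\lambda^{\sigma_i}$ it is a \emph{star}, with degree of order $1/(\lambda_1\lambda_2)$. At mark $\lambda^{\beta_i}$ it is a \emph{bridge}, able to infect a star. At mark $\lambda^{\delta_i}$ it is a \emph{direct spreader}, able to infect a direct spreader of the other type. Vertices with mark below roughly $\lambda^{\tau_i}$ are \emph{targets}.

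\subsection{Main result}

\begin{theorem}[Fernley, Hirsch and Valesin \cite{FHV}]\label{thm_main}
Let $\gamma_1,\gamma_2\in(0,1)$ satisfy $\gamma_1+\gamma_2>1$, let $a>0$, and set
\begin{equation}\label{eq_A}
A_\star:=\mu_\star\wedge(1+\bg_2\nu_\star)\wedge(1+a-\Delta_2\nu_\star+\bg_1\mu_\star).
\end{equation}
There is $C>0$ such that, for all sufficiently small $\lambda$,
\[
(\log\tfrac1\lambda)^{-C}\lambda^{A_\star}\le\theta(\lambda)\le(\log\tfrac1\lambda)^{C}\lambda^{A_\star}.
\]
The exponent takes the following values.
\begin{itemize}
\item[(Ia)] If $\gamma_1>\frac12$ and $\gamma_2\le\frac{\gamma_1}{1+\gamma_1}$, then $A_\star=\mu_\sS$.
\item[(Ib)] If $\gamma_1>\frac12$ and $\frac{\gamma_1}{1+\gamma_1}<\gamma_2\le\frac12$, then $A_\star=\mu_\sS$ for $a\le\frac{\gamma_1-\gamma_2}{\gamma_2-\gamma_1+\gamma_1\gamma_2}$, and $A_\star=1+\bg_2\nu_\sS$ for larger $a$.
\item[(II)] If $\gamma_1\le\frac12$, then $A_\star=1+\bg_2\nu_\sS$.
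\item[(III)] If $\gamma_1,\gamma_2>\frac12$ and $\frac1{\gamma_1}+\frac1{\gamma_2}>3$, then $A_\star=1+\bg_2\nu_\sB$ for $a\le\Delta_1/\bg_1$, and $A_\star=1+\bg_2\nu_\sS$ for larger $a$.
\item[(IV)] If $\frac1{\gamma_1}+\frac1{\gamma_2}\le3$, then
\[
A_\star=\begin{cases}
1+\bg_2\nu_\sB&\text{for } a\le\frac{\bg_1\bg_2}{\gamma_1\gamma_2+\gamma_2-1},\\[.15cm]
1+\bg_2\nu_\sD&\text{for } \frac{\bg_1\bg_2}{\gamma_1\gamma_2+\gamma_2-1}<a\le\frac{\gamma_1\gamma_2+\gamma_1-1}{\bg_1\bg_2},\\[.15cm]
1+\bg_2\nu_\sS&\text{for } a>\frac{\gamma_1\gamma_2+\gamma_1-1}{\bg_1\bg_2}.
\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{remark}[A correction to the table]
The definition \eqref{eq_A} and the bounds on $\theta(\lambda)$ are exactly those of \cite{FHV}. In the statement printed there, however, $\nu_\sS$ and $\nu_\sB$ are interchanged in (III) and (IV), and the threshold in (III) reads $\bg_2/\Delta_2$. Those entries contradict \eqref{eq_A}. For $\gamma_1=\gamma_2=\frac35$ and $a=\frac14$, the printed case (III) selects $\nu_\sS=\frac{75}{36}$, although $\nu_\sB=\frac{65}{36}$ is smaller. For $\gamma_1=\gamma_2=\frac34$ and $a=6$, the printed case (IV) selects $\nu_\sB=\frac{100}9$, although $\nu_\sS=\frac{84}9$ is smaller. Our cases (III) and (IV) agree with the values of $\nu_\star$ that the appendix of \cite{FHV} finds in these two regions.
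\end{remark}

From now on $L:=\log\frac1\lambda$. The letters $c,C$ denote positive constants that depend only on $\gamma_1,\gamma_2,a$ and may change from line to line, and $\lambda$ is always small enough in terms of these parameters. The theorem is the conjunction of three propositions.

\begin{proposition}[The exponent]\label{prop_opt}
We have $A_\star=\mu_\star\wedge(1+\bg_2\nu_\star)$, and $A_\star$ takes the values listed in Theorem~\ref{thm_main}.
\end{proposition}

\begin{proposition}[Lower bound]\label{prop_lower}
We have $m_i\ge L^{-C}\lambda^{\tau_i}$ for $i=1,2$, and $m_1\ge L^{-C}\lambda^{1+\bg_2\nu_\star}$.
\end{proposition}

\begin{proposition}[Upper bound]\label{prop_upper}
We have $m_1\le L^C\big(\lambda^{1+\bg_2\nu_\star}+\lambda^{1+a-\Delta_2\nu_\star+\bg_1\mu_\star}\big)$.
\end{proposition}

\subsection{Graphical construction and the first step}
Fix a locally finite bipartite graph. Each vertex carries recovery marks at rate $1$, and each directed edge leaving a type-$i$ vertex carries arrows at rate $\lambda_i$. These Poisson processes are independent, and we call their law $P$. An \emph{infection path} runs forward in time, avoids recovery marks, and makes finitely many jumps, each along an arrow. The process $\xi^x_t$ is the set of vertices reached at time $t$ by infection paths from $(x,0)$. Put $q_t(x):=P(\xi^x_t\ne\varnothing)$, so that $q_t(x)\downarrow q(x)$ as $t\to\infty$. Enlarging the graph can only increase $q_t$ and $q$.

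\begin{lemma}[First step]\label{lem_step}
Let $x$ have type $i$, and let $B$ be a set of neighbours of $x$. Then
\[
\frac{\lambda_i}{1+\lambda_i|B|}\sum_{y\in B}q(y)\;\le\; q(x)\;\le\;\lambda_i\sum_{y\sim x}q(y).
\]
The first inequality also holds with $q_t$ in place of $q$.
\end{lemma}

\begin{proof}
Consider the first event among the recovery marks of $x$ and the arrows from $x$ to $B$. It is an arrow to a given $y\in B$ with probability $\lambda_i/(1+\lambda_i|B|)$. The strong Markov property gives the first inequality, for $q_t$ and for $q$.

Almost surely, only finitely many arrows leave $x$ before its first recovery mark. If $\xi^x$ survives, then so does the process started from the tip of one of these arrows. The $k$th arrow from $x$ to $y$ precedes the recovery mark with probability $(\lambda_i/(1+\lambda_i))^k$. Given this, the process started from its tip survives with probability $q(y)$. Summing over $k\ge1$ and $y\sim x$ gives the second inequality.
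\end{proof}

\section{Lower bound}\label{s_lower}

\subsection{Extinction time on stars}
In this subsection the graph is fixed. For a vertex $x$, let $\zeta_t\subseteq\xi^x_t$ be the process started from $x$ that uses only the edges incident to $x$.

\begin{lemma}[Lifetime of a star]\label{lem_star}
With $r:=\lambda_1\lambda_2\deg(x)$, we have $q_t(x)\ge P(\zeta_t\ne\varnothing)\ge\frac12-te^{-r/9}$.
\end{lemma}

\begin{proof}
Let $i$ be the type of $x$, and let $\alpha:=(1+\lambda_j/2)^{-1}$. Since $\lambda_j\le1$, we have $\alpha\le1-\lambda_j/3\le e^{-\lambda_j/3}$. For a configuration with $k$ infected leaves, put $F:=\alpha^k$ if $x$ is healthy and $F:=\frac12\alpha^k$ if $x$ is infected. Let $\mathcal L$ be the generator of $\zeta$.

When $x$ is healthy, recoveries of leaves and reinfection of $x$ cancel:
\[
\mathcal LF=F\cdot\big(k\cdot\tfrac{\lambda_j}2-k\lambda_j\cdot\tfrac12\big)=0 .
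\]
When $x$ is infected, put $y:=1+k\lambda_j-r/3$. Then
\[
\mathcal LF\le F\cdot\big(1+k\cdot\tfrac{\lambda_j}2-\lambda_i(\deg(x)-k)\cdot\tfrac{\lambda_j}3\big)\le Fy,
\qquad F\le\tfrac12e^{-k\lambda_j/3}=\tfrac12e^{1/3-y/3-r/9}.
\]
As $ye^{-y/3}\le3/e$, every configuration satisfies $\mathcal LF\le\frac32e^{-2/3}e^{-r/9}\le e^{-r/9}$. Since $F\ge0$, $F(\varnothing)=1$ and $F(\zeta_0)=\frac12$, Dynkin's formula gives
\[
P(\zeta_t=\varnothing)\le E[F(\zeta_t)]\le\tfrac12+te^{-r/9}.\qedhere
\]
\end{proof}

\begin{lemma}[Reach of a star]\label{lem_reach}
If $\lambda_1\lambda_2\deg(x)\ge L^3$ and $z$ is within graph distance $2L$ of $x$, then $q(x)\ge q(z)/4$.
\end{lemma}

\begin{proof}
Let $n:=\lfloor2L\rfloor+1$. From each vertex of the star around $x$, fix a path to $z$ of length at most $n$. An \emph{attempt} along such a path succeeds if, for every $k$, during the $k$th unit of time the $k$th edge carries a forward arrow and its endpoints have no recovery marks. This has probability at least $p:=(\lambda_1\lambda_2/15)^n$.

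Let $N:=\lceil2/p\rceil$. At each of the times $0,n,\dots,(N-1)n$ at which $\zeta$ is nonempty, start an attempt from one of its vertices. The attempts use disjoint time intervals, so the probability that $N$ attempts are made and all fail is at most $(1-p)^N\le e^{-2}$. Since $Nn\le e^{CL^2}$, Lemma~\ref{lem_star} shows that some attempt succeeds with probability at least
\[
\tfrac12-Nn\,e^{-L^3/9}-e^{-2}\ge\tfrac14 .
\]
The first successful attempt ends at a stopping time at which $z$ is infected. The strong Markov property concludes the proof.
\end{proof}

\subsection{Survival from targets}

\begin{lemma}[Direct spreaders and stars]\label{lem_ladder}
If $u\le\lambda^{\delta_i}$ or $u\le L^{-3/\gamma_i}\lambda^{\sigma_i}$, then $\theta_i(u)\ge c$.
\end{lemma}

\begin{proof}
\emph{The boxes.} We work under $\mathbb P_{i,u}$. Let $i_n:=i$ for even $n$ and $i_n:=j$ for odd $n$, and define
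\[
s_n:=2^{-n}u^{1/\delta_i},\qquad u_n:=s_n^{\delta_{i_n}},\qquad w_n:=u_n^{-\gamma_{i_n}},\qquad n\ge0 .
\]
Thus $u_0=u$. Let $V_0:=\{o\}$ and, for $n\ge1$,
\[
V_n:=\mathcal P_{i_n}\cap\big([0,w_{n-1}w_n]\times(0,u_n]\big).
\]
Since $w_{n-1}\le w_{n+1}$, all positions in $V_n\cup V_{n+1}$ lie in $[0,w_nw_{n+1}]$. Hence every vertex of $V_n$ is adjacent to every vertex of $V_{n+1}$.

Write $(k,l)=(i_n,i_{n+1})$ and $c_0:=2^{-1-\delta_1-\delta_2}$. By \eqref{eq_ids}, the Poisson variable $|V_{n+1}|$ has mean
\[
w_nw_{n+1}u_{n+1}=s_n^{-\gamma_k\delta_k}(s_n/2)^{\bg_l\delta_l}\ge2c_0\,s_n^{-a_k}.
\]
By \eqref{eq_nbrs}, $\deg(o)$ is Poisson with mean at least $2w_0$. A Poisson variable of mean $\kappa$ is below $\kappa/2$ with probability at most $4/\kappa$, by Chebyshev's inequality. So the event
\[
H:=\{\deg(o)\ge w_0\}\cap\bigcap_{n\ge0}\big\{|V_{n+1}|\ge c_0\,s_n^{-a_{i_n}}\big\}
\]
fails with probability at most $2u^{\gamma_i}+Cs_0^{1\wedge a}$. This is less than $\frac12$, because $u\le\lambda^{\delta_i\wedge\sigma_i}$. It remains to show that $q(o)\ge c$ on $H$.

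\emph{The infection.} Let $n_0$ be the least $n\ge0$ with $s_n\le\lambda$, and note that $n_0\le2L$. On $H$, for $n\ge n_0$,
\[
\lambda_{i_n}|V_{n+1}|\ge c_0(\lambda/s_n)^{a_{i_n}}\ge c_0\,2^{(1\wedge a)(n-n_0)} .
\]
Fix $t$ and put $h_n:=\min_{x\in V_n}q_t(x)$. Lemma~\ref{lem_step} with $B=V_{n+1}$ gives
\[
h_n\ge\big(1+c_0^{-1}2^{-(1\wedge a)(n-n_0)}\big)^{-1}h_{n+1},\qquad n\ge n_0 .
\]
The product of these factors over all $n\ge n_0$ is a constant $c_1>0$. Vertices of $V_n$ have degree at least $|V_{n+1}|\to\infty$, so $\liminf_nh_n\ge\frac12$ by Lemma~\ref{lem_star}. Therefore $h_{n_0}\ge c_1/2$. As $t$ was arbitrary, $q\ge c_1/2$ on $V_{n_0}$.

If $u\le\lambda^{\delta_i}$, then $n_0=0$ and we are done. Otherwise $u\le L^{-3/\gamma_i}\lambda^{\sigma_i}$, so $\lambda_1\lambda_2\deg(o)\ge\lambda^{1+a}u^{-\gamma_i}\ge L^3$. The nonempty set $V_{n_0}$ lies within distance $2L$ of $o$, and Lemma~\ref{lem_reach} gives $q(o)\ge c_1/8$.
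\end{proof}

The next estimate serves both for bridges and for the first step from the root.

\begin{lemma}[One step]\label{lem_one}
For $u,v\in(0,1]$,
\[
\theta_i(u)\ge\tfrac13\big(1\wedge\lambda_iu^{-\gamma_i}v^{\bg_j}\big)\inf_{v'\le v}\theta_j(v')^2 .
\]
\end{lemma}

\begin{proof}
Let $D$ be the region in which a type-$j$ point would have mark at most $v$ and be adjacent to $o=(0,u)$. Its area is $|D|=2u^{-\gamma_i}v^{\bg_j}/\bg_j$. Put $B:=\mathcal P_j\cap D$ and $Z:=1+\lambda_i(|B|+1)$. For $y\in D$, let $Q_y$ be the survival probability from $y$ in the graph with $y$ added. Lemma~\ref{lem_step} and the Mecke formula give
\[
\theta_i(u)\ge\lambda_i\int_D\E_{i,u}[Q_y/Z]\dd y .
\]
Deleting $o$ can only decrease $Q_y$, so $\E_{i,u}[Q_y]\ge\theta_j(u_y)$ by translation invariance. By the Cauchy--Schwarz inequality and $Q_y\le1$,
\[
\E_{i,u}[Q_y/Z]\ge\frac{\E_{i,u}[\sqrt{Q_y}\,]^2}{\E_{i,u}[Z]}\ge\frac{\theta_j(u_y)^2}{2+\lambda_i|D|}.
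\]
Finally, $\kappa/(2+\kappa)\ge\frac13(1\wedge\kappa)$ for $\kappa=\lambda_i|D|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_lower}]
Let $b:=3/(\gamma_1\gamma_2)$. We claim that
\begin{equation}\label{eq_target}
\theta_i(u)\ge c\qquad\text{for all }u\le L^{-b}\lambda^{\tau_i}.
\end{equation}
If $\tau_i\in\{\sigma_i,\delta_i\}$, this follows from Lemma~\ref{lem_ladder}. If $\tau_i=\beta_i$, take $v:=L^{-3/\gamma_j}\lambda^{\sigma_j}$. Then $\lambda_iu^{-\gamma_i}v^{\bg_j}\ge1$ by \eqref{eq_ids}, and the claim follows from Lemmas~\ref{lem_one} and~\ref{lem_ladder}.

Integrating \eqref{eq_target} gives $m_i\ge cL^{-b}\lambda^{\tau_i}$. Lemma~\ref{lem_one} with $v:=L^{-b}\lambda^{\nu_\star}$, together with \eqref{eq_target} for type $2$, gives $\theta_1(u)\ge c\lambda v^{\bg_2}$ for every $u$. Hence $m_1\ge cL^{-b}\lambda^{1+\bg_2\nu_\star}$.
\end{proof}

\section{Upper bound}\label{s_upper}

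\subsection{Mass transport}
Alongside $m_i=\E_i[q(o)]$ we consider the size-biased mean
\[
\hat m_i:=\E_i[w_o\,q(o)],\qquad\text{which satisfies}\qquad m_i\le\hat m_i\le1/\bg_i .
\]

\begin{lemma}\label{lem_mt}
For every $K>0$ and every measurable $f:(0,1]\to[0,K]$,
\[
\E_i[f(u_o)\,q(o)]\le\lambda_i\big(4I\,\hat m_j+CLK\,m_j\big),\qquad\text{where } I:=\int_0^1f(u)u^{-\gamma_i}\dd u .
\]
The constant $C$ does not depend on $f$ or $K$.
\end{lemma}

\begin{proof}
Let $S:=\sum_{x\sim o}f(u_x)$. We first show that
\begin{equation}\label{eq_mt}
\E_i[f(u_o)\,q(o)]\le\lambda_i\,\E_i\Big[f(u_o)\sum_{y\sim o}q(y)\Big]=\lambda_i\,\E_j[q(o)\,S].
\end{equation}
The inequality is Lemma~\ref{lem_step}. By the Mecke formula, the middle expectation equals
\[
\int_0^1\!\int_0^1\!\int_{|z|\le u^{-\gamma_i}v^{-\gamma_j}}f(u)\,\E\big[q((z,v))\big]\dd z\dd v\dd u,
\]
where $q$ is computed in the Poisson graph with the type-$i$ vertex $(0,u)$ and the type-$j$ vertex $(z,v)$ added. Shift all positions by $-z$ and substitute $z\mapsto-z$. The result is the Mecke expression for $\E_j[q(o)S]$, which proves \eqref{eq_mt}.

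The variables $q(o)$ and $S$ are dependent, and we separate them with an exponential moment. By \eqref{eq_nbrs} and the bound $e^s-1\le2s$ for $s\in[0,1]$,
\[
\E_{j,v}\big[e^{S/K}\big]=\exp\Big\{2v^{-\gamma_j}\int_0^1\big(e^{f(u)/K}-1\big)u^{-\gamma_i}\dd u\Big\}\le\exp\{4v^{-\gamma_j}I/K\}.
\]
So $Y:=(S-4Iw_o)/K$ satisfies $\E_j[e^Y]\le1$. For any real $t$ we have $Y\le t+e^{Y-t}$, and hence $q(o)Y\le t\,q(o)+e^{Y-t}$. Choose $t:=\log(1/m_j)$, which is at most $CL$ by Proposition~\ref{prop_lower}. Then
\[
\E_j[q(o)Y]\le t\,m_j+e^{-t}\le CL\,m_j .
\]
Since $S=4Iw_o+KY$, the lemma follows from \eqref{eq_mt}.
\end{proof}

\subsection{Closing the inequalities}

\begin{proof}[Proof of Proposition~\ref{prop_upper}]
We need only two properties of the target exponents:
\begin{equation}\label{eq_two}
\gamma_i\tau_i\le1+a,\qquad \Delta_1\tau_1+\Delta_2\tau_2\le1+a .
\end{equation}
The first is $\tau_i\le\sigma_i$. It implies the second if one of $\Delta_1,\Delta_2$ vanishes, because $\Delta_i\le\gamma_i$. If neither vanishes, adding the last identity of \eqref{eq_ids} over $i=1,2$ gives $\Delta_1\delta_1+\Delta_2\delta_2=1+a$, and we use $\tau_i\le\delta_i$.

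Truncate the marks at $\mathfrak u_i:=L^{3/\Delta}\lambda^{\tau_i}$, and define
\[
W_i:=\mathfrak u_i^{-\gamma_i},\qquad
R_i:=\int_0^{\mathfrak u_i}u^{-\gamma_i}\dd u=\frac{\mathfrak u_i^{\bg_i}}{\bg_i},\qquad
M_i:=\int_{\mathfrak u_i}^1u^{-2\gamma_i}\dd u\le\mathfrak u_i^{-\Delta_i}\int_{\mathfrak u_i}^1\frac{\mathrm du}u\le CL\,\mathfrak u_i^{-\Delta_i}.
\]
Since $\gamma_i\ge\Delta$ and $\Delta_1+\Delta_2\ge2\Delta$, it follows from \eqref{eq_two} that
\begin{equation}\label{eq_small}
\lambda_1\lambda_2W_i\le L^{-3},\qquad\lambda_1\lambda_2M_1M_2\le CL^{-4}.
\end{equation}

Lemma~\ref{lem_mt} with $f\equiv1$, together with $m_j\le\hat m_j$, gives for both types
\begin{equation}\label{eq_first}
m_i\le CL\,\lambda_i\,\hat m_j .
\end{equation}
Next apply the lemma with $f(u)=u^{-\gamma_i}\mathbf 1\{u>\mathfrak u_i\}$ and $K=W_i$, and use $q(o)\le1$ when $u_o\le\mathfrak u_i$. Bounding $m_j$ by \eqref{eq_first}, we obtain
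\[
\hat m_i\le R_i+4\lambda_iM_i\,\hat m_j+CL\,\lambda_iW_i\,m_j\le R_i+4\lambda_iM_i\,\hat m_j+CL^2\lambda_1\lambda_2W_i\,\hat m_i .
\]
By \eqref{eq_small}, the last term is at most $\hat m_i/2$. As $\hat m_i$ is finite,
\[
\hat m_1\le2R_1+8\lambda_1M_1\,\hat m_2,\qquad \hat m_2\le2R_2+8\lambda_2M_2\,\hat m_1 .
\]
Substitute the first inequality into the second. By \eqref{eq_small} we have $64\lambda_1\lambda_2M_1M_2\le\frac12$, so $\hat m_2\le4R_2+32\lambda_2M_2R_1$. Finally, \eqref{eq_first} gives
\[
m_1\le CL\big(\lambda_1R_2+\lambda_1\lambda_2M_2R_1\big)\le L^C\big(\lambda^{1+\bg_2\nu_\star}+\lambda^{1+a-\Delta_2\nu_\star+\bg_1\mu_\star}\big).\qedhere
\]
\end{proof}

\section*{Appendix: proof of Proposition~\ref{prop_opt}}

\subsection*{Reduction to two terms}
Let $T:=1+a-\Delta_2\nu_\star+\bg_1\mu_\star$ be the third term in \eqref{eq_A}. If $\Delta_2=0$, then $T\ge\mu_\star$, because $1+a\ge\gamma_1\mu_\star$. If $\Delta_2>0$, then
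\[
T-(1+\bg_2\nu_\star)=a+\bg_1\mu_\star-\gamma_2\nu_\star,
\]
and we check that this is nonnegative. By \eqref{eq_ids}, the quantity $a+\bg_1\mu_\star$ equals $\gamma_2\nu_\sB$ if $\mu_\star=\mu_\sS$, and $\gamma_2\nu_\sD$ if $\mu_\star=\mu_\sD$. Both are at least $\gamma_2\nu_\star$. If $\mu_\star=\mu_\sB$, then $\bg_2(\nu_\sD-\nu_\sS)=\gamma_1(\mu_\sD-\mu_\sB)\ge0$. Since $\bg_1\bg_2=\gamma_1\gamma_2-\Delta<\gamma_1\gamma_2$, we get
\[
a+\bg_1\mu_\sB=\gamma_2\nu_\sD-\frac{\bg_1\bg_2}{\gamma_1}(\nu_\sD-\nu_\sS)\ge\gamma_2\nu_\sS\ge\gamma_2\nu_\star .
\]
This proves that $A_\star=\mu_\star\wedge(1+\bg_2\nu_\star)$. Moreover, \eqref{eq_ids} gives $\mu_\sB>\gamma_1\mu_\sB=1+\bg_2\nu_\sS$ and $\mu_\sD>\gamma_1\mu_\sD=1+\bg_2\nu_\sD$. Hence
\[
A_\star=\mu_\sS\wedge(1+\bg_2\nu_\star).
\]

\subsection*{The phase diagram}
Put $p:=\bg_1\bg_2$ and $p_i:=\gamma_1\gamma_2+\gamma_i-1$. Expanding the definitions gives
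\begin{align}
\gamma_2(1+\bg_2\nu_\sB-\mu_\sS)&=(1-2\gamma_2)(\mu_\sS-1),\label{a1}\\
\gamma_1\gamma_2(1+\bg_2\nu_\sS-\mu_\sS)&=\gamma_1-\gamma_2-(\gamma_2-\gamma_1+\gamma_1\gamma_2)a,\label{a2}\\
\gamma_1\gamma_2(\nu_\sB-\nu_\sS)&=\bg_1a-(2\gamma_1-1),\label{a3}\\
\gamma_2\Delta(\nu_\sD-\nu_\sS)&=pa-p_1,\label{a4}\\
\gamma_1\gamma_2\Delta(\nu_\sD-\nu_\sB)&=\bg_1(p-p_2a),\label{a5}\\
p_1p_2-p^2&=\gamma_1\gamma_2\Delta\big(3-\tfrac1{\gamma_1}-\tfrac1{\gamma_2}\big).\label{a6}
\end{align}
If $\nu_\star=\nu_\sD$, then \eqref{a4} and \eqref{a5} give $pa\le p_1$ and $p\le p_2a$, whence $p^2\le p_1p_2$. In all cases other than (IV) we have $\frac1{\gamma_1}+\frac1{\gamma_2}>3$, so \eqref{a6} rules this out, and $\nu_\star=\nu_\sS\wedge\nu_\sB$.

\emph{Cases (Ia) and (Ib).} Here $\gamma_2\le\frac12<\gamma_1$. Since $\mu_\sS>1$, \eqref{a1} gives $1+\bg_2\nu_\sB\ge\mu_\sS$, so $A_\star=\mu_\sS\wedge(1+\bg_2\nu_\sS)$. The right-hand side of \eqref{a2} is positive in case (Ia), and it changes sign at the stated value of $a$ in case (Ib).

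In the remaining cases $\gamma_2>\frac12$, so \eqref{a1} gives $A_\star=1+\bg_2\nu_\star$.

\emph{Cases (II) and (III).} By \eqref{a3}, $\nu_\sB\le\nu_\sS$ exactly when $a\le(2\gamma_1-1)/\bg_1$. This never happens in case (II), and it is the stated condition in case (III).

\emph{Case (IV).} We have $\frac1{\gamma_i}\le3-\frac1{\gamma_j}<1+\gamma_j$, so $p_i>0$. By \eqref{a6}, $p/p_2\le p_1/p$. Now \eqref{a4} and \eqref{a5} show that $\nu_\sB\le\nu_\sD\le\nu_\sS$ for $a\le p/p_2$, that $\nu_\sD\le\nu_\sS\wedge\nu_\sB$ for $p/p_2<a\le p_1/p$, and that $\nu_\sS<\nu_\sD<\nu_\sB$ for $a>p_1/p$. \qed

\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{BBCS} N.~Berger, C.~Borgs, J.~T.~Chayes and A.~Saberi. On the spread of viruses on the internet. In \emph{Proc. 16th ACM--SIAM Symposium on Discrete Algorithms} (2005), 301--310.

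\bibitem{BHJO} M.~Brun, C.~Hirsch, P.~Juh\'asz and M.~Otto. Random connection hypergraphs. Preprint, 2024.

\bibitem{CPS} C.~Castellano and R.~Pastor-Satorras. Thresholds for epidemic spreading in networks. \emph{Phys. Rev. Lett.} 105 (2010), 218701.

\bibitem{CD} S.~Chatterjee and R.~Durrett. Contact processes on random graphs with power law degree distributions have critical value 0. \emph{Ann. Probab.} 37 (2009), 2332--2356.

\bibitem{FHV} J.~Fernley, C.~Hirsch and D.~Valesin. The contact process on a bipartite spatial network. arXiv:2604.00630, 2026.

\bibitem{GMT} A.~Ganesh, L.~Massouli\'e and D.~Towsley. The effect of network topology on the spread of epidemics. In \emph{Proc. IEEE INFOCOM} (2005), 1455--1466.

\bibitem{GG} P.~Gracar and A.~Grauer. The contact process on scale-free geometric random graphs. arXiv:2208.08346.

\bibitem{Har} T.~E.~Harris. Contact interactions on a lattice. \emph{Ann. Probab.} 2 (1974), 969--988.

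\bibitem{HD} X.~Huang and R.~Durrett. The contact process on random graphs and Galton--Watson trees. arXiv:1810.06040.

\bibitem{JLM} E.~Jacob, A.~Linker and P.~M\"orters. Metastability of the contact process on fast evolving scale-free networks. arXiv:1807.09863.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LMSV} A.~Linker, D.~Mitsche, B.~Schapira and D.~Valesin. The contact process on random hyperbolic graphs: metastability and critical exponents. arXiv:2007.10017.

\bibitem{MVY} T.~Mountford, D.~Valesin and Q.~Yao. Metastable densities for the contact process on power law random graphs. \emph{Electron. J. Probab.} 18 (2013), no.~103.

\bibitem{Pem} R.~Pemantle. The contact process on trees. \emph{Ann. Probab.} 20 (1992), 2089--2116.

\bibitem{VOK} P.~Van Mieghem, J.~Omic and R.~Kooij. Virus spread in networks. \emph{IEEE/ACM Trans. Netw.} 17 (2009), 1--14.

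\end{thebibliography}

\end{document}
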